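\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}
\title[Rigidity of down-up algebras]
{A short proof of the rigidity of down-up algebras\\
under finite group coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kirkman and Zhang proved that the fixed subring of a graded
noetherian down-up algebra under a nontrivial finite group coaction is
never Artin-Schelter regular. We give a short proof with no case
analysis. A fixed subring of finite global dimension would be generated
by two elements, one of which generates a two-sided ideal as a right
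ideal, and so it would grow too slowly. The argument applies to every
noetherian Artin-Schelter regular domain with two generators of degree
one and Gelfand-Kirillov dimension greater than two.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

We work over an algebraically closed field $\Bbbk$ of characteristic
zero.

A commutative polynomial ring is isomorphic to its fixed subring under
any finite reflection group. Alev and Polo \cite{AP} found that the
enveloping algebra of a semisimple Lie algebra behaves in the opposite
way: it is isomorphic to none of its fixed subrings under nontrivial
finite groups of automorphisms. Kirkman, Kuzmanovich and Zhang studied
this rigidity for Artin-Schelter regular algebras, first for group
actions \cite{KKZ1} and then for group coactions \cite{KKZ2}.

A homogeneous coaction of a finite group $G$ on a connected graded
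algebra $A$ is a grading $A=\bigoplus_{g\in G}A_g$ in which every $A_g$
is an $\mathbb N$-graded subspace. The fixed subring $A^{co\,G}$ is the
identity component $A_e$. The coaction is \emph{inner faithful} if the
elements $g$ with $A_g\neq0$ generate $G$. Following
\cite[Definition 0.8]{KKZ2}, $A$ is \emph{rigid with respect to group
coactions} if $A^{co\,G}\not\cong A$ as algebras whenever $G$ is
nontrivial and the coaction is homogeneous and inner faithful.

The graded noetherian down-up algebras \cite{BR,KMP} are the algebras
\[
\DD(\alpha,\beta)=\Bbbk\langle u,d\rangle/
(u^2d-\alpha udu-\beta du^2,\ ud^2-\alpha dud-\beta d^2u),
\]
where $\alpha,\beta\in\Bbbk$, $\beta\neq0$ and $\deg u=\deg d=1$. Our
purpose is to give a simple proof of the theorem of Chen, Kirkman and
Zhang \cite[Theorem 0.1]{CKZ}, which we state in terms of global
dimension.

\begin{theorem}
\label{thm0.1}
Suppose that a nontrivial finite group $G$ coacts homogeneously and
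inner faithfully on $A=\DD(\alpha,\beta)$, where $\beta\neq0$. Then
$A^{co\,G}$ has infinite global dimension. In particular, $A^{co\,G}$ is
not Artin-Schelter regular, and $A$ is rigid with respect to group
coactions.
\end{theorem}

The proof in \cite{CKZ} refers abelian groups to
\cite[Proposition 6.4]{KKZ1}. For nonabelian groups it classifies the
possible gradings and excludes the three resulting cases by separate
arguments, one of which needs a Diamond Lemma computation. Recently
Buzaglo and Rogalski \cite[Theorems 1.1 and 1.2]{BuR} showed that no
cubic regular algebra of dimension three has a regular fixed subring
under a faithful grading by a finite nonabelian group. They also begin
with a classification, obtained from twisted superpotentials, which in
the cubic case consists of four infinite families and two exceptional
algebras. Dimension two had been treated by Crawford \cite{Cr}.

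We do not classify gradings, treat abelian groups separately, or compute
with the defining relations. Theorem \ref{thm0.1} comes from the
following bound on growth.

\begin{theorem}
\label{thm0.2}
Let $A$ be a noetherian Artin-Schelter regular domain generated by
$A_1$, with $\dim A_1=2$. Let a finite group $G$ coact homogeneously on
$A$, with $A^{co\,G}\neq A$. If $A^{co\,G}$ has finite global dimension,
then
\[
\dim A_{\leq N}\leq |G|\,(N+1)^2\qquad\text{for all }N\geq0.
\]
In particular, $\GKdim A\leq2$.
\end{theorem}

Cubic regular algebras of dimension three are noetherian domains of
Gelfand-Kirillov dimension three \cite{ATV1,ATV2}, so Theorem
\ref{thm0.2} also recovers the result on cubic algebras just quoted. It
applies equally to algebras with two generators in higher dimension. It
does not settle \cite[Conjecture 0.2]{CKZ} on arbitrary semisimple Hopf
actions.

The proof starts from the fact that the components $A_g$ are cyclic
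$A^{co\,G}$-modules. For a regular fixed subring this is due to Kirkman,
Kuzmanovich and Zhang \cite[Theorem 0.3(1)]{KKZ2}, and it is used in
\cite{CKZ} as well. We prove the version we need in Lemma \ref{lem1.2},
by a variant of the usual Gorenstein duality argument for freeness over
a regular fixed subring (compare \cite[Section 1]{KKZ1}). Counting
generators of the fixed subring is also an idea from \cite{CKZ}, and
fixed subrings generated by normal elements occur throughout
\cite[Theorem 1.2]{BuR}. The simplification is to read off two
generators of the fixed subring, together with a two-sided ideal, from
the single equation $A_{\geq1}=xA+yA$.

Section \ref{sec1} contains the proofs. Section \ref{sec2} shows that
the bound is attained and that the number of generators matters.

\section{Proof of Theorem \ref{thm0.1}}
\label{sec1}

A connected graded algebra $A$ is \emph{Artin-Schelter regular}, or
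\emph{AS regular} \cite{AS}, if it has finite Gelfand-Kirillov dimension
and finite global dimension $s$ and if, on either side,
$\Ext^i_A(\Bbbk,A)$ is zero for $i\neq s$ and one-dimensional for $i=s$.
Here $\Bbbk=A/A_{\geq1}$. The words ``degree'' and ``homogeneous'' refer
to the $\mathbb N$-grading unless $G$ is mentioned.

We need only the following basic facts about down-up algebras. Part (1)
is from \cite{KMP} and part (2) is from \cite{BR}.

\begin{lemma}
\label{lem1.1}
Let $\beta\neq0$.
\begin{enumerate}
\item[(1)] $\DD(\alpha,\beta)$ is a noetherian AS regular domain of
global dimension three.
\item[(2)] The monomials $u^i(du)^jd^k$ with $i,j,k\geq0$ form a basis
of $\DD(\alpha,\beta)$.
\end{enumerate}
\end{lemma}

The next lemma is the one-sided part of \cite[Theorem 0.3(1)]{KKZ2},
with finite global dimension in place of regularity of the fixed
subring.

\begin{lemma}
\label{lem1.2}
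Let a finite group $G$ coact homogeneously on a noetherian AS regular
domain $A$, and suppose that $R:=A_e$ has finite global dimension. Then
for each $g\in G$ there is a homogeneous element $f_g$ with $A_g=f_gR$.
\end{lemma}

\begin{proof}
If $M$ is a right $R$-submodule of $A_g$, then $MA\cap A_g=M$. Hence
$A_g$ is a noetherian right $R$-module, and similarly it is noetherian
on the left. In particular $R$ is noetherian. Let $F$ be the minimal
graded free resolution of the left $R$-module $\Bbbk$. Its terms have
finite rank, and its length $n$ is finite by hypothesis.

Put $T_j=H_j(A\otimes_RF)=\Tor^R_j(A,\Bbbk)$. This is a graded left
$A$-module with a compatible $G$-grading, whose components are the
spaces $\Tor^R_j(A_h,\Bbbk)$. It is finite dimensional because $A$ is a
finitely generated right module over the noetherian ring $R$. So $T_j$
has a finite filtration by $G$-graded submodules whose factors are
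copies of $\Bbbk$, each placed in some $G$-degree.

For a finitely generated $G$-graded left $A$-module $M$, give
$\Hom_A(M,A)$ the $G$-grading in which $\phi$ has $G$-degree $g$ when
$\phi(M_h)\subseteq A_{hg}$ for all $h$. This induces $G$-gradings on
the spaces $\Ext^i_A(M,A)$. Let $s$ be the global dimension of $A$, and
let $w$ be the $G$-degree of the one-dimensional space
$\Ext^s_A(\Bbbk,A)$ when $\Bbbk$ is placed in $G$-degree $e$. Moving
$\Bbbk$ to $G$-degree $h$ moves this space to $G$-degree $h^{-1}w$.
Induction along the filtration of $T_j$ now gives $\Ext^i_A(T_j,A)=0$
for $i\neq s$, and
\[
\dim\Ext^s_A(T_j,A)_{h^{-1}w}=\dim\Tor^R_j(A_h,\Bbbk).
\]
The identity $\Hom_A(A\otimes_RF,A)=\Hom_R(F,A)$ yields the change of
rings spectral sequence \cite[Chapter XVI, Section 5]{CE}
\[
\Ext^i_A(T_j,A)\Longrightarrow\Ext^{i+j}_R(\Bbbk,A).
\]
It respects the $G$-gradings, since $A\otimes_RF$ can be resolved by
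finitely generated $G$-graded projective modules. The $g$-component of
its abutment is $\Ext^{i+j}_R(\Bbbk,A_g)$. Only the terms with $i=s$ are
nonzero, so
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
\dim\Ext^{s+j}_R(\Bbbk,A_{h^{-1}w})=\dim\Tor^R_j(A_h,\Bbbk)
\qquad\text{for all }h\in G,\ j\in\mathbb Z.
\end{equation}

Take $h=e$ in \eqref{E1.2.1}. Since $A_e=R$, the space
$\Ext^i_R(\Bbbk,A_w)$ is nonzero exactly when $i=s$. In particular
$A_w\neq0$. As $F$ is minimal, $\Ext^n_R(\Bbbk,A_w)$ maps onto
$A_w/R_{\geq1}A_w$, which is nonzero by the graded Nakayama lemma.
Therefore $n=s$. Now take $j=1$ in \eqref{E1.2.1}. The left side
vanishes, so $\Tor^R_1(A_h,\Bbbk)=0$, and each $A_h$ is a free right
$R$-module on a homogeneous basis.

Finally, if $0\neq z\in A_h$, then left multiplication by $z^{|G|-1}$
embeds the right module $A_h$ in $R$. Any two nonzero right ideals of
the noetherian domain $R$ have nonzero intersection, so $A_h$ has rank
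one. If $A_h=0$, take $f_h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Put $R=A_e$ and write $A_g=f_gR$ as in Lemma \ref{lem1.2}. Choose a
basis $x,y$ of $A_1$ with $x\in A_a$ and $y\in A_b$ for some $a,b\in G$.
Since $A\neq R$, we may assume that $b\neq e$. Then $A_b=f_bR$ is zero
in degree zero and contains the element $y$ of degree one. So $y$ is a
nonzero scalar multiple of $f_b$, and
\[
A_b=yR.
\]

Set $p=xf_{a^{-1}}$ and $q=yf_{b^{-1}}$. These are homogeneous elements
of $R_{\geq1}$. Taking $e$-components in $A_{\geq1}=xA+yA$ gives
\[
R_{\geq1}=xA_{a^{-1}}+yA_{b^{-1}}=pR+qR.
\]
By induction on degree, $p$ and $q$ generate $R$ as an algebra.
Moreover,
\[
qR=yA_{b^{-1}}=yRA_{b^{-1}}=A_bA_{b^{-1}}
\]
is a two-sided ideal of $R$. The algebra $R/qR$ is generated by the
image of $p$, so $R=\Bbbk[p]+qR$. By another induction on degree, $R$ is
spanned by the elements $q^ip^j$ with $i,j\geq0$. Hence $A_{\leq N}$ is
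contained in the span of the elements $f_gq^ip^j$ with $g\in G$ and
$0\leq i,j\leq N$. There are at most $|G|(N+1)^2$ of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
Since $G$ is nontrivial and the coaction is inner faithful,
$A^{co\,G}\neq A$. Suppose that $A^{co\,G}$ has finite global dimension.
By Lemma \ref{lem1.1}(1), Theorem \ref{thm0.2} applies. The monomials
$u^i(du)^jd^k$ with $0\leq i,j,k\leq N$ have degree at most $4N$, and
they are linearly independent by Lemma \ref{lem1.1}(2). Thus
\[
(N+1)^3\leq\dim A_{\leq4N}\leq|G|\,(4N+1)^2,
\]
which is false for large $N$. So $A^{co\,G}$ has infinite global
dimension and is not AS regular. Since $A$ has global dimension three,
$A^{co\,G}$ is not isomorphic to $A$, even as an ungraded algebra.
\end{proof}

\section{An Example}
\label{sec2}

Polynomial extensions mark the limits of Theorem \ref{thm0.2}. They are
the simplest case of the Ore extensions considered in \cite{BuR}.

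\begin{example}
\label{ex2.1}
Let $B$ be a noetherian AS regular domain generated in degree one, and
let $A=B[z]$ with $z$ central of degree one. Grade $A$ by the group
$G=\{e,c\}$ of order two, placing $B$ in $G$-degree $e$ and $z$ in
$G$-degree $c$. Then $A^{co\,G}=B[z^2]$ is AS regular and isomorphic to
$A$ as an algebra.
\begin{enumerate}
\item[(1)] If $B=\Bbbk[x]$, then $A$ has two generators and
$\GKdim A=2$, so the bound on $\GKdim A$ in Theorem \ref{thm0.2} is
attained. In the notation of the proof, $p=x$ and $q=z^2$.
\item[(2)] If $B=\DD(\alpha,\beta)$, then $A$ has three generators and
$\GKdim A=4$. So with more than two generators, $\GKdim A$ need not be
bounded by $\dim A_1$. The right ideal $z^2A^{co\,G}$ is still
two-sided, but the quotient by it is now $\DD(\alpha,\beta)$, which is
not generated by one element.
\end{enumerate}
\end{example}

\begin{thebibliography}{ATV2}

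\bibitem[AP]{AP}
J. Alev and P. Polo,
\emph{A rigidity theorem for finite group actions on enveloping algebras
of semisimple Lie algebras}, Adv. Math. \textbf{111} (1995), 208--226.

\bibitem[AS]{AS}
M. Artin and W. Schelter,
\emph{Graded algebras of global dimension 3},
Adv. Math. \textbf{66} (1987), 171--216.

\bibitem[ATV1]{ATV1}
M. Artin, J. Tate and M. Van den Bergh,
\emph{Some algebras associated to automorphisms of elliptic curves},
The Grothendieck Festschrift, Vol. I, Birkh\"auser, 1990, 33--85.

\bibitem[ATV2]{ATV2}
M. Artin, J. Tate and M. Van den Bergh,
\emph{Modules over regular algebras of dimension 3},
Invent. Math. \textbf{106} (1991), 335--388.

\bibitem[BR]{BR}
G. Benkart and T. Roby,
\emph{Down-up algebras}, J. Algebra \textbf{209} (1998), 305--344.

\bibitem[BuR]{BuR}
L. Buzaglo and D. Rogalski,
\emph{Dual reflection groups for three-dimensional Artin--Schelter
regular algebras}, preprint (2026), arXiv:2609.31907.

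\bibitem[CE]{CE}
H. Cartan and S. Eilenberg,
\emph{Homological Algebra}, Princeton University Press, 1956.

\bibitem[CKZ]{CKZ}
J. Chen, E. Kirkman and J.J. Zhang,
\emph{Rigidity of down-up algebras with respect to finite group
coactions}, J. Pure Appl. Algebra \textbf{221} (2017), arXiv:1606.08428.

\bibitem[Cr]{Cr}
S. Crawford,
\emph{Group coactions on two-dimensional Artin-Schelter regular
algebras}, Proc. Amer. Math. Soc. \textbf{152} (2024), arXiv:2304.05937.

\bibitem[KKZ1]{KKZ1}
E. Kirkman, J. Kuzmanovich and J.J. Zhang,
\emph{Rigidity of graded regular algebras},
Trans. Amer. Math. Soc. \textbf{360} (2008), 6331--6369.

\bibitem[KKZ2]{KKZ2}
E. Kirkman, J. Kuzmanovich and J.J. Zhang,
\emph{Nakayama automorphism and rigidity of dual reflection group
coactions}, J. Algebra \textbf{487} (2017), 60--92, arXiv:1605.01958.

\bibitem[KMP]{KMP}
E. Kirkman, I.M. Musson and D.S. Passman,
\emph{Noetherian down-up algebras},
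Proc. Amer. Math. Soc. \textbf{127} (1999), 3161--3167.

\end{thebibliography}

\end{document}
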